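\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,enumerate}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\si}{si}
\newcommand{\ME}{\mathcal{ME}}

\title{Divisional Complements in Modularly Extended Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C35, 05B35}

\begin{document}

\begin{abstract}
Tsujie proved that a simple matroid built from modular coatoms and modular joins over round flats has a divisional flag, so that any hyperplane arrangement realizing it is divisionally free. We give a short proof from the definitions. It consists of one induction, which shows that every round modular flat of such a matroid has a complement that can be reached by a divisional chain. As an application, we show that these arrangements are inductively free, which answers a question of Tsujie.
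\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{A}$ be a \textit{hyperplane arrangement}, that is, a finite set of linear hyperplanes in $\mathbb{K}^{\ell}$ for a field $\mathbb{K}$. The derivations of $S=\mathbb{K}[x_{1},\dots,x_{\ell}]$ that preserve the ideal of each hyperplane form an $S$-module, and $\mathcal{A}$ is \textit{free} when this module is free. Abe's division theorem \cite[Theorem~1.1]{Abe} gives a sufficient condition for freeness that involves only the linear dependence matroid $M(\mathcal{A})$. We follow \cite{OT} for arrangements and \cite{Oxley} for matroids.

Throughout, $M$ is a simple matroid on a finite set $E$, with rank function $r$ and characteristic polynomial $\chi(M,t)$.

\begin{Definition}
We call a flat $F$ of $M$ \textit{divisional} if there is a chain of flats
\[
\varnothing=F_{0}\subseteq F_{1}\subseteq\dots\subseteq F_{k}=F
\]
with $r(F_{i})=i$ such that $\chi(M/F_{i+1},t)$ divides $\chi(M/F_{i},t)$ for $0\le i<k$. Such a chain ending at $E$ is a \textit{divisional flag}. An arrangement $\mathcal{A}$ is \textit{divisionally free} if $M(\mathcal{A})$ has a divisional flag.
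\end{Definition}

Divisionally free arrangements are free by Abe's theorem. Tsujie \cite{Tsujie} produced a family of them by imitating Dirac's construction of chordal graphs \cite{Dirac}. Recall that a flat $X$ is \textit{modular} if
\[
r(X)+r(G)=r(X\cap G)+r(X\vee G)\quad\text{for every flat } G,
\]
and \textit{round} if it is not the union of two strictly smaller flats. A \textit{coatom} is a flat of rank $r(E)-1$.

\begin{Definition}[Tsujie {\cite[Definitions 1.4 and 1.7]{Tsujie}}]\label{def ME}
The class $\ME$ of \textit{modularly extended} matroids is the class of simple matroids generated by the following rules.
\begin{enumerate}[(i)]
\item $M\in\ME$ if $E=\varnothing$.
\item $M\in\ME$ if $M|Z\in\ME$ for some modular coatom $Z$.
\item $M\in\ME$ if $E=A\cup B$ for proper modular flats $A$ and $B$ such that $A\cap B$ is round and $M|A,\,M|B\in\ME$.
\end{enumerate}
In (iii), $M$ is called the \textit{modular join} of $M|A$ and $M|B$ over $A\cap B$.
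\end{Definition}

\begin{Theorem}[Tsujie {\cite[Theorem 1.8]{Tsujie}}]\label{Tsujie}
If $M\in\ME$, then $M$ has a divisional flag. Hence an arrangement $\mathcal{A}$ with $M(\mathcal{A})\in\ME$ is divisionally free.
\end{Theorem}

Our aim is to simplify the proof of this theorem, and we do so by strengthening the statement. A \textit{complement} of a flat $X$ is a flat $F$ with $F\cap X=\varnothing$ and $F\vee X=E$.

\begin{Theorem}\label{main}
If $M\in\ME$, then every round modular flat $X$ of $M$ has a divisional complement.
\end{Theorem}

The empty flat is round and modular, and its only complement is $E$. Thus Theorem~\ref{Tsujie} is the case $X=\varnothing$.

The proof in \cite{Tsujie} finds a divisional atom whose simplified contraction is again modularly extended. To stay in the class, it first shows by a separate induction that $\ME$ is closed under restriction to modular flats \cite[Lemma~3.1]{Tsujie}. It then passes to modular joins over minimal flats, following Ziegler \cite{Ziegler}, and uses Brylawski's results \cite{Brylawski} on the characteristic polynomial and the contractions of a modular join \cite[Section~2.5]{Tsujie}. A two-part induction combines these ingredients \cite[Theorem~3.2]{Tsujie}.

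We contract a whole complement of a modular flat $B$ at once. What remains is a copy of $M|B$, and we never ask whether the intermediate contractions lie in $\ME$. The induction can therefore follow any given construction of $M$, with no closure property of $\ME$ and no minimal decomposition. The only fact it needs about characteristic polynomials is Stanley's modular factorization \cite{Stanley}.

Several ideas come from earlier work. Theorem~\ref{main} is modeled on the classical fact that any clique of a chordal graph can be placed at the end of a perfect elimination ordering (see \cite{Dirac,Rose}). Looking for atoms off a round flat, and using roundness to put that flat on one side of a join, are taken from \cite{Tsujie}. Contracting an atom outside a modular coatom is the usual step for supersolvable matroids (see \cite{Abe2} and \cite[Lemma~2.16]{Tsujie}). The role of the flats disjoint from a modular flat was found by Stanley \cite{Stanley} and Brylawski \cite{Brylawski}, and it is used for questions on topology and Koszulness in \cite{FP,LLM}. Divisional and inductive posets that need not be lattices were introduced by Pagaria, Pismataro, Tran and Vecchi \cite{PPTV}.

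Tsujie asked whether a modularly extended arrangement can fail to be inductively free \cite[Question~4.14]{Tsujie}. The same induction shows that it cannot. This extends the theorem of Jambu and Terao on supersolvable arrangements \cite[Theorem~4.2]{JT}.

\begin{Theorem}\label{main inductive}
Every arrangement $\mathcal{A}$ with $M(\mathcal{A})\in\ME$ is inductively free.
\end{Theorem}

Section~\ref{sec:prelim} collects the classical facts that we use, with their proofs. Section~\ref{sec:proof} proves Theorem~\ref{main}, and with it Theorem~\ref{Tsujie}. Section~\ref{sec:app}, on which that proof does not depend, treats inductive freeness.

\section{Preliminaries}\label{sec:prelim}

\subsection{Intervals of flats}

For flats $F\subseteq G$, the interval $[F,G]$ of the lattice of flats of $M$ is the lattice of flats of the simplification $\si((M|G)/F)$. Modular flats, round flats, divisional flats and complements are all determined by the lattice. For example, $X$ is round if and only if there are no $X_{1},X_{2}<X$ such that each atom below $X$ lies below $X_{1}$ or $X_{2}$. We therefore use these terms in any interval and transport them along lattice isomorphisms. We identify $e\in E$ with the atom $\{e\}$.

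\subsection{Modularity}

Parts (1) and (2) below are found in \cite[Lemma~2]{Stanley} and \cite[Section~3]{Brylawski}, and part (3) in \cite[Corollary~4.2.8]{Probert}.

\begin{Proposition}\label{modular}
Let $X$ be a modular flat of $M$.
\begin{enumerate}[\upshape(1)]
\item For every flat $A$, the flat $A\cap X$ is modular in $M|A$.
\item For every flat $F$ disjoint from $X$, the flat $F\vee X$ is modular in $[F,E]$, and $Y\mapsto F\vee Y$ is an isomorphism $[\varnothing,X]\simeq[F,F\vee X]$.
\item If $E$ is round, then so is $X$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Let $G\subseteq A$ be a flat. Submodularity for $G\vee(A\cap X)$ and $X$ gives
\[
r(G\vee(A\cap X))-r(A\cap X)\ge r(G\vee X)-r(X)=r(G)-r(G\cap X).
\]
Submodularity for $G$ and $A\cap X$ gives the opposite inequality.

(2) Since $r(F\vee X)=r(F)+r(X)$, the union of a basis of $F$ and an independent subset of $X$ is independent. Hence
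\begin{equation}\label{skew}
r(F\vee Y)=r(F)+r(Y)\quad\text{for every flat } Y\subseteq X.
\end{equation}
For a flat $G\supseteq F$ we obtain
\[
r(G\cap(F\vee X))\ge r(F\vee(G\cap X))=r(F)+r(G\cap X)=r(F\vee X)+r(G)-r(G\vee X).
\]
By submodularity, equality holds. Thus $F\vee X$ is modular in $[F,E]$, and
\begin{equation}\label{law}
G\cap(F\vee X)=F\vee(G\cap X).
\end{equation}
In particular, $G=F\vee(G\cap X)$ for $G\in[F,F\vee X]$. If $G=F\vee Y$ with $Y\in[\varnothing,X]$, then $G\cap X$ contains $Y$ and has the same rank by \eqref{skew}, so it equals $Y$. Hence $G\mapsto G\cap X$ is the inverse map.

(3) Extend a basis of $X$ to a basis of $M$. The added elements span a complement $F$ of $X$, and $[\varnothing,X]\simeq[F,E]$ by (2). If $G_{1},G_{2}\in[F,E]$ and each atom of $[F,E]$ lies below one of them, then $E=G_{1}\cup G_{2}$, so $G_{1}=E$ or $G_{2}=E$.
\end{proof}

\subsection{Characteristic polynomials}

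Let $\mu$ be the M\"obius function of the lattice of flats. All sums below run over flats. We write
\[
\chi[F,G]\coloneqq\sum_{F\subseteq H\subseteq G}\mu(F,H)\,t^{r(G)-r(H)},
\]
so that $\chi(M/F,t)=\chi[F,E]$. The following is Stanley's factorization, stated for the interval $[F,E]$.

\begin{Theorem}[Stanley {\cite[Theorem 2]{Stanley}}]\label{Stanley}
If $X$ is a modular flat and $F$ is a flat disjoint from $X$, then
\begin{equation}\label{factorization}
\chi[F,E]=\chi[\varnothing,X]\sum_{G\supseteq F,\ G\cap X=\varnothing}\mu(F,G)\,t^{r(E)-r(X)-r(G)}.
\end{equation}
\end{Theorem}

\begin{proof}
M\"obius inversion gives $\sum_{G\supseteq H}\chi[G,E]=t^{r(E)-r(H)}$ for each flat $H$. Put $H=F\vee Y$, multiply by $\mu(\varnothing,Y)$, and sum over $Y\subseteq X$. For $G\supseteq F$, the coefficient of $\chi[G,E]$ becomes $\sum_{Y\subseteq G\cap X}\mu(\varnothing,Y)$, which is $1$ if $G\cap X=\varnothing$ and $0$ otherwise. Using \eqref{skew} on the right-hand side, we get
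\[
\sum_{G\supseteq F,\ G\cap X=\varnothing}\chi[G,E]=\chi[\varnothing,X]\,t^{r(E)-r(X)-r(F)}.
\]
Now apply M\"obius inversion in the poset of flats disjoint from $X$. This poset is closed downwards, so its M\"obius function is $\mu$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{Lemma}\label{lift}
Suppose that $E=A\cup B$, where $A$ is a flat and $B$ is a modular flat. Then a flat disjoint from $B$ is divisional in $M$ if and only if it is divisional in $M|A$. In particular, a divisional complement of $A\cap B$ in $M|A$ is a divisional complement of $B$ in $M$.
\end{Lemma}

\begin{proof}
The flat $A\cap B$ is modular in $M|A$ by Proposition~\ref{modular}(1), and $r(A)-r(A\cap B)=r(E)-r(B)$. The flats of $M$ disjoint from $B$ are exactly the flats of $M|A$ disjoint from $A\cap B$. So for any such flat $F$, the sum in \eqref{factorization} is the same polynomial $q_{F}$ for $B$ in $M$ as for $A\cap B$ in $M|A$:
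\[
\chi[F,E]=\chi[\varnothing,B]\,q_{F},\qquad \chi[F,A]=\chi[\varnothing,A\cap B]\,q_{F}.
\]
In both matroids, the divisibility condition on a chain of such flats therefore reads $q_{F_{i+1}}\mid q_{F_{i}}$. Finally, if $F\vee(A\cap B)=A$, then $F\vee B\supseteq A\cup B=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on the rank. If $E=\varnothing$, then $\varnothing$ is the required complement. Otherwise $M$ arises by rule (ii) or (iii) of Definition~\ref{def ME}, and there are three cases.

\smallskip
\textit{Case 1: $M$ arises by \textup{(ii)}, and $E=Z\cup X$.}
By Proposition~\ref{modular}(1), $Z\cap X$ is modular in both $M|Z$ and $M|X$. It is round by Proposition~\ref{modular}(3) applied to $M|X$. By induction it has a divisional complement in $M|Z$. By Lemma~\ref{lift} this is a divisional complement of $X$ in $M$, as required.

\smallskip
In the other two cases we first find a proper modular flat $B$ with $M|B\in\ME$, together with a divisional complement $F$ of $B$ that is disjoint from $X$.

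\smallskip
\textit{Case 2: $M$ arises by \textup{(ii)}, and there is an atom $e\notin Z\cup X$.}
Take $B=Z$ and $F=e$. Then $e$ is a complement of $Z$, so $\chi[e,E]=\chi[\varnothing,Z]$ by Proposition~\ref{modular}(2). This divides $\chi[\varnothing,E]$ by Theorem~\ref{Stanley}, so $e$ is divisional.

\smallskip
\textit{Case 3: $M$ arises by \textup{(iii)}.}
Since $X=(X\cap A)\cup(X\cap B)$ is round, we may assume that $X\subseteq B$. The round flat $A\cap B$ is modular in $M|A$, so by induction it has a divisional complement $F$ there. By Lemma~\ref{lift}, $F$ is a divisional complement of $B$ in $M$. It is disjoint from $X$ because $X\subseteq B$.

\smallskip
We finish Cases 2 and 3 together. By Proposition~\ref{modular}(2), we have $[F,E]\simeq[\varnothing,B]$, and $F\vee X$ is modular in $[F,E]$. It is also round in $[F,E]$, because $[F,F\vee X]\simeq[\varnothing,X]$. The induction hypothesis for $M|B$ now gives a divisional complement $G$ of $F\vee X$ in $[F,E]$. The chain from $\varnothing$ to $F$, followed by the chain from $F$ to $G$, shows that $G$ is divisional in $M$. Moreover
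\[
G\cap X=G\cap(F\vee X)\cap X=F\cap X=\varnothing,\qquad G\vee X=G\vee(F\vee X)=E,
\]
so $G$ is a complement of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsujie}]
Theorem~\ref{main} with $X=\varnothing$ says that $E$ is divisional, that is, $M$ has a divisional flag. The assertion on arrangements is then the definition of divisional freeness.
\end{proof}

\section{Application to inductive freeness}\label{sec:app}

For $H\in\mathcal{A}$, put $\mathcal{A}^{H}\coloneqq\{K\cap H\mid K\in\mathcal{A}\setminus\{H\}\}$. This is an arrangement in $H$ with matroid $\si(M(\mathcal{A})/H)$. The characteristic polynomial of $\mathcal{A}$ is $\chi(\mathcal{A},t)=t^{\ell-r(\mathcal{A})}\chi(M(\mathcal{A}),t)$.

An arrangement $\mathcal{A}$ is \textit{inductively free} if it is empty, or if there is $H\in\mathcal{A}$ such that $\mathcal{A}\setminus\{H\}$ and $\mathcal{A}^{H}$ are inductively free and $\chi(\mathcal{A}^{H},t)$ divides $\chi(\mathcal{A}\setminus\{H\},t)$ (see \cite[Definition~4.53]{OT}, and \cite[Section~2.2]{PPTV} for this form). By the formula $\chi(\mathcal{A}\setminus\{H\},t)=\chi(\mathcal{A},t)+\chi(\mathcal{A}^{H},t)$ \cite[Theorem~2.56]{OT}, the last condition says that $H$ is a divisional atom of $M(\mathcal{A})$. We use a relative version of this notion.

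\begin{Definition}\label{def inductive}
Let $X$ be a flat of $M$. The pair $(M,X)$ is \textit{inductive} if $X=E$, or if there is a divisional atom $e\notin X$ such that $(M\setminus e,X)$ and $(\si(M/e),e\vee X)$ are inductive.
\end{Definition}

Thus $\mathcal{A}$ is inductively free exactly when $(M(\mathcal{A}),\varnothing)$ is inductive. Note that a modular flat $X$ stays modular in $M\setminus e$ for $e\notin X$. Indeed, taking the closure in $M$ of a flat of $M\setminus e$ adds at most $e$, and so changes none of the ranks in the definition of modularity.

\begin{Lemma}\label{lift inductive}
Let $B$ be a modular flat of $M$.
\begin{enumerate}[\upshape(1)]
\item If $E=A\cup B$ for a flat $A$ and $(M|A,A\cap B)$ is inductive, then $(M,B)$ is inductive.
\item If $X\subseteq B$ is a flat and $(M,B)$ and $(M|B,X)$ are inductive, then $(M,X)$ is inductive.
\end{enumerate}
\end{Lemma}

\begin{proof}
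Both claims are trivial if $B=E$. We assume $B\ne E$ and use induction on $|E|$. For $e\notin B$, recall that $B$ is modular in $M\setminus e$ and that $e\vee B$ is modular in $[e,E]$.

(1) Let $e\in A\setminus B$ be the atom given by Definition~\ref{def inductive} for $(M|A,A\cap B)$. It is divisional in $M$ by Lemma~\ref{lift}. The flats $A\setminus e$ and $B$ cover the ground set of $M\setminus e$ and meet in $A\cap B$. Each atom of $[e,E]$ lies below $A$ or $e\vee B$, and these two flats meet in $e\vee(A\cap B)$ by \eqref{law}. By induction, $(M\setminus e,B)$ and $(\si(M/e),e\vee B)$ are inductive.

(2) Let $e\notin B$ be the divisional atom given by Definition~\ref{def inductive} for $(M,B)$. We have $(M\setminus e)|B=M|B$, and the isomorphism $[\varnothing,B]\simeq[e,e\vee B]$ sends $X$ to $e\vee X$. By induction, $(M\setminus e,X)$ and $(\si(M/e),e\vee X)$ are inductive.
\end{proof}

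\begin{proof}[Proof of Theorem~\ref{main inductive}]
We show by induction on $|E|$ that $(M,X)$ is inductive whenever $M\in\ME$ and $X$ is a round modular flat. This is clear for $E=\varnothing$. Otherwise we go through the three cases of Section~\ref{sec:proof}.

In Case 1, $(M|Z,Z\cap X)$ is inductive by induction, and Lemma~\ref{lift inductive}(1) applies.

In Case 2, the atom $e$ is divisional, and $e\vee X$ is round and modular in $\si(M/e)\simeq M|Z$. The matroid $M\setminus e$ either equals $M|Z$ or has $Z$ as a modular coatom. So it lies in $\ME$, and $X$ is round and modular in it. The induction hypothesis applies to both pairs in Definition~\ref{def inductive}.

In Case 3, $(M|A,A\cap B)$ and $(M|B,X)$ are inductive by induction. Part (1) of Lemma~\ref{lift inductive} shows that $(M,B)$ is inductive, and part (2) then shows that $(M,X)$ is.

Taking $M=M(\mathcal{A})$ and $X=\varnothing$ proves the theorem.
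\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe}
Abe T., Divisionally free arrangements of hyperplanes, \textit{Invent. Math.} \textbf{204} (2016), 317--346.

\bibitem{Abe2}
Abe T., Restrictions of free arrangements and the division theorem, in Perspectives in Lie Theory, \textit{Springer INdAM Ser.}, Vol.~19, Springer, Cham, 2017, 389--401.

\bibitem{Brylawski}
Brylawski T., Modular constructions for combinatorial geometries, \textit{Trans. Amer. Math. Soc.} \textbf{203} (1975), 1--44.

\bibitem{Dirac}
Dirac G.A., On rigid circuit graphs, \textit{Abh. Math. Sem. Univ. Hamburg} \textbf{25} (1961), 71--76.

\bibitem{FP}
Falk M.J., Proudfoot N.J., Parallel connections and bundles of arrangements, \textit{Topology Appl.} \textbf{118} (2002), 65--83.

\bibitem{JT}
Jambu M., Terao H., Free arrangements of hyperplanes and supersolvable lattices, \textit{Adv. Math.} \textbf{52} (1984), 248--258.

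\bibitem{LLM}
Le T., Lowen C., McCullough J., Koszul Orlik--Solomon algebras from non-supersolvable arrangements, arXiv:2609.03836.

\bibitem{OT}
Orlik P., Terao H., Arrangements of hyperplanes, Springer-Verlag, Berlin, 1992.

\bibitem{Oxley}
Oxley J., Matroid theory, 2nd ed., Oxford University Press, Oxford, 2011.

\bibitem{PPTV}
Pagaria R., Pismataro M., Tran T.N., Vecchi L., Inductive and divisional posets, arXiv:2304.08145.

\bibitem{Probert}
Probert A., Chordality in matroids: in search of the converse to Hlin\v{e}n\'y's theorem, Ph.D. Thesis, Victoria University of Wellington, 2018.

\bibitem{Rose}
Rose D.J., Triangulated graphs and the elimination process, \textit{J. Math. Anal. Appl.} \textbf{32} (1970), 597--609.

\bibitem{Stanley}
Stanley R.P., Modular elements of geometric lattices, \textit{Algebra Universalis} \textbf{1} (1971), 214--217.

\bibitem{Tsujie}
Tsujie S., Modular construction of free hyperplane arrangements, \textit{SIGMA} \textbf{16} (2020), 080, 19~pages, arXiv:1908.01535.

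\bibitem{Ziegler}
Ziegler G.M., Binary supersolvable matroids and modular constructions, \textit{Proc. Amer. Math. Soc.} \textbf{113} (1991), 817--829.

\end{thebibliography}

\end{document}
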